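# The exact trade-off in reducing leximin fairness to utilitarian optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartman, Aumann, Hassidim and Segal-Halevi showed that an α-approximate utilitarian oracle yields an α-approximate leximin lottery in a weak sense. They asked whether a similar result holds for a stronger notion. We determine exactly which guarantees such an oracle can provide, within a family containing both notions. Their theorem is one endpoint of our characterization. At the other endpoint, the optimal ratio for the stronger notion with n agents is exactly $1-(1-\alpha)^{1/n}$, and it is attained in polynomial time. We also remove the additive error from their reduction and extend it to negative utilities. For participatory budgeting, the polynomial-time threshold for the stronger notion is $\Theta(\log n/n)$ under the Exponential Time Hypothesis. For giveaway lotteries, we give a quasi-polynomial approximation scheme.

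## 1. Setting and results

There are $n$ agents and a finite, possibly huge, set $S$ of states. A state $s$ has a utility vector $u(s)\in\mathbb Z^n$ with $|u_i(s)|\le U$, which we can evaluate. Utilities are nonnegative except in Theorem 2. We identify a lottery with its expected utility vector in $P=\operatorname{conv}u(S)$. Algorithms output lotteries explicitly, as lists of states and probabilities.

An **α-oracle** takes a rational vector $c\ge0$ and returns a state $s$ with
$$c\cdot u(s)\ge\alpha\,c\cdot y\qquad\text{for all }y\in P.$$
"Polynomial time" means polynomial in $n$, $\log U$, and the encoding lengths of a state and of the parameters. An oracle call counts as one step.

Write $v^\uparrow$ for $v$ sorted in nondecreasing order. The leximin order $v\succeq v'$ compares $v^\uparrow$ and $v'^\uparrow$ lexicographically. We write $v(J)=\sum_{j\in J}v_j$.

**Definition.** Let $\gamma\in(0,1]$ and $1\ge\beta_1\ge\dots\ge\beta_n>0$. A lottery $x\in P$ is **$(\gamma,\beta)$-leximin** if, for all $y\in\gamma P$ and all $k$,
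$$y^\uparrow_i\ge x^\uparrow_i\ \text{ for all }i<k\quad\Longrightarrow\quad x^\uparrow_k\ge\beta_k\,y^\uparrow_k. \tag{1}$$

This contains two known notions.

* If every $\beta_k=1$, it says that $x\succeq\gamma y$ for all $y\in P$. This is the definition of [1], which we call a **weak γ-approximation**.
* If $\gamma=1$ and every $\beta_k=\beta$, it is the multiplicative definition of [2], which we call a **strong β-approximation**.

### Previous results

Kawase and Sumita [3] reduced max-min fair random allocation to approximate utilitarian optimization. The main theorem of Hartman, Aumann, Hassidim and Segal-Halevi [1] states that an α-oracle yields a weak α-approximation for nonnegative utilities. Their algorithm uses $n$ binary searches, each step of which runs the ellipsoid method in dimension up to $\Theta(n^2)$.

Once the binary-search error is included, the guarantee they prove is $x\succeq\alpha y-\varepsilon\mathbf 1$ [1, Appendix C.1]. This error matters. The inequality holds for every lottery whose smallest coordinate exceeds α times the max-min value, minus ε.

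Hartman, Hassidim, Aumann and Segal-Halevi [2] obtain the strong ratio $\alpha^2/(1-\alpha+\alpha^2)$ from a more powerful oracle, which approximately solves each constrained stage of the leximin problem. The authors of [1] could not construct such an oracle. They leave open both the strong notion and the case of negative utilities.

I know of no published strong guarantee from an α-oracle with $\alpha<1$. The elementary baseline is the ratio $\alpha/n$, given by the uniform lottery $x^0$ over the oracle's answers to the unit vectors $e_1,\dots,e_n$.

### New results

**Theorem 1 (exact trade-off).** Let $\alpha\in(0,1]$, $\gamma$ and $\beta$ be rational, and put
$$\kappa=\gamma\Big(1-\prod_{k=1}^n(1-\beta_k)\Big).$$

* **(a)** If $\kappa\le\alpha$, a $(\gamma,\beta)$-leximin lottery can be computed from an α-oracle in deterministic polynomial time. If $\kappa<\alpha$ and $\beta_1<1$, then $O\big(n^2\log\frac{2nU}{\alpha-\kappa}\big)$ oracle calls suffice.
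* **(b)** If $\kappa>\alpha$, no polynomial-time black-box reduction exists, even a randomized one. More precisely, for every $\ell$ there is a distribution over instances with α-oracles, with $2^\ell+n$ states and $U$ independent of $\ell$, having the following property. An algorithm that evaluates or outputs at most $Q$ states succeeds with probability at most $Qn2^{-\ell}$, however many oracle calls it makes.

The choice $\gamma=\alpha$, $\beta_k=1$ gives the main theorem of [1], with no additive error. The choice $\gamma=1$ settles their question on the strong notion:
$$\boxed{\ \text{an α-oracle yields a strong β-approximation if and only if }\ \beta\le1-(1-\alpha)^{1/n}.\ }$$
Thus the strong ratio $1-\delta$ is attainable exactly when the oracle's relative error is at most $\delta^n$.

**Theorem 2 (no additive error, arbitrary signs).** Let utilities have arbitrary signs, and let $\alpha>0$ be rational. From an α-oracle one can compute in polynomial time a lottery $x$ with $x\succeq\alpha y$ for all $y\in P$.

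For chores, take utility to be minus cost. A ρ-approximation algorithm for minimum weighted total cost is then an oracle with $\alpha=\rho\ge1$, and Theorem 2 preserves its factor.

The next theorem shows that the dependence on $n$ is not an artifact of the oracle model. In *participatory budgeting*, a state is a set of projects whose total cost fits a budget, and utilities are additive. This problem has an FPTAS under the weak notion [1].

**Theorem 3.** For participatory budgeting lotteries with $n\ge2$ voters:

* **(a)** For every constant $C>0$, the strong ratio $\min\{1/2,\ C\log_2 n/n\}$ is achievable in polynomial time.
* **(b)** For every fixed $\delta\in(0,1)$, achieving the strong ratio $n^{-1+\delta}$ is NP-hard.
* **(c)** Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm achieves a strong ratio $\omega(\log n/n)$.

Small utilities allow much more.

**Theorem 4.** Let $\delta\in(0,1)$, $h=\lceil\delta^{-1}\ln(2n)\rceil$ and $\varepsilon=1/(13hn(nU)^h)$. A $(1-\varepsilon)$-oracle yields a strong $(1-\delta)$-approximation in time polynomial in the input size and $1/\delta$.

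For the giveaway lotteries considered in [1], we have $U=1$ and the utilitarian problem is knapsack. The knapsack FPTAS [10] therefore gives a strong $(1-\delta)$-approximation in time $n^{O(\delta^{-1}\log n)}\cdot\mathrm{poly}(\text{input})$.

**Method.** We treat an oracle query as a price vector and the value of the answer as a budget. To each query we attach an affordable "demand" vector, which need not lie in $P$. One run of the ellipsoid method in dimension $n$ produces a lottery that dominates an average of demands. The main difficulty is that condition (1) is not convex in $x$. We construct a demand whose guarantee nevertheless survives averaging with no loss (Lemmas 3 and 4).

## 2. Averaging demands

The first lemma is a form of the "ellipsoid against hope" argument [5] and of accuracy certificates [6]. Building convex combinations from approximation algorithms in this way follows Carr and Vempala [7].

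**Lemma 1.** Let $\theta\in(0,1)$ be rational. Suppose a polynomial-time procedure maps each rational $c\in\mathbb R^n_{>0}$ to a rational vector $g$ with $c\cdot g\ge0$. In polynomial time, using $O(n^2\log(2n/\theta))$ calls, one can find answers $g^t$ and convex weights $\lambda_t$ with
$$\sum_t\lambda_tg^t\ \ge\ -\theta\Big(\sum_t\lambda_t\|g^t\|_1\Big)\mathbf 1 .$$

*Proof.* We use the central-cut ellipsoid method [4, Theorem 3.2.1] in the following form. It proposes rational points $c^t$ of polynomial length, and after each it receives a nonzero rational vector $a^t$. After $O(n^2\log(2n/\theta))$ rounds, the set
$$K=\{p\in[0,1]^n: a^t\cdot p\le a^t\cdot c^t\text{ for all }t\}$$
has volume less than $(\theta/2)^n$.

If some $c^t_i\le0$, supply $a^t=-e_i$. This removes no point of $[0,1]^n$. Otherwise call the procedure to get $g^t$. If $g^t=0$, we are done. If not, supply $a^t=\hat g^t:=g^t/\|g^t\|_1$.

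We claim that some convex weights $\mu_t$ satisfy $\sum_t\mu_t\hat g^t\ge-\theta\mathbf 1$. Otherwise, by the minimax theorem, some probability vector $q$ has $q\cdot\hat g^t<-\theta$ for every call $t$. (This is vacuous if there were no calls.) Every $p$ in the cube $q/2+[0,\theta/2]^n$ then satisfies $\hat g^t\cdot p<0\le\hat g^t\cdot c^t$. So this cube lies in $K$, contradicting the volume bound.

Find $\mu$ by linear programming, and take $\lambda_t$ proportional to $\mu_t/\|g^t\|_1$. ∎

**Null agents.** Suppose utilities are nonnegative. The query $e_i$ reveals whether agent $i$ has utility zero in every state. If there are $j$ such agents, they add $j$ leading zeros to every sorted vector. Delete them and use the profile $(\beta_1,\dots,\beta_{n-j})$. This does not increase κ, and it suffices because $\beta_k\ge\beta_{j+k}$. So our algorithms for nonnegative utilities may assume there are no such agents. Then $x^0\ge\frac1n\mathbf 1$.

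**Lemma 2.** Let utilities be nonnegative, and let $W>0$ be rational with $r:=\gamma W/\alpha<1$. Let $D$ be a polynomial-time rule mapping each rational $p\in\mathbb R^n_{>0}$ to a rational $D(p)\ge0$ with $p\cdot D(p)\le W$. In polynomial time, with $O\big(n^2\log\frac{2nU}{1-r}\big)$ oracle calls, one can compute a lottery $x$, positive vectors $p^t$ and convex weights $\lambda_t$ such that
$$p^t\cdot y\le1\ \text{ for all }y\in\gamma P\text{ and all }t,\qquad x\ge\sum_t\lambda_tD(p^t).$$

*Proof.* Given $c>0$, let $s$ be the oracle's answer. Then $c\cdot u(s)\ge\alpha c\cdot x^0>0$. Put
$$p=\frac{\alpha\,c}{\gamma\,c\cdot u(s)},\qquad g=r\,u(s)-D(p).$$
The oracle's guarantee gives $p\cdot y\le1$ on $\gamma P$. Also $p\cdot ru(s)=W$, so $c\cdot g\ge0$.

Apply Lemma 1 with $\theta=(1-r)/(4n^2U)$. Let $\bar u\in P$ and $\bar d$ be the λ-averages of the returned utility vectors and of the demands. Then
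$$\bar d\le r\bar u+\theta\,(nU+\|\bar d\|_1)\mathbf 1 .$$
Summing the coordinates and using $n\theta\le1/2$ gives $\|\bar d\|_1\le3nU$. Hence
$$\bar d\le r\bar u+\tfrac{1-r}{n}\mathbf 1\le r\bar u+(1-r)x^0=:x.\qquad∎$$

## 3. Proof of Theorem 1(a)

Fix rationals $w_1\ge\dots\ge w_n>0$. Put $W_k=w_1+\dots+w_k$, with $W_0=0$. The following demand is motivated by maximizing the rank-weighted Nash objective $\sum_kw_k\log d^\uparrow_k$ under a budget. Its construction is the familiar pooling procedure of isotonic regression.

**Lemma 3.** Given a rational $p>0$, one can compute in polynomial time a vector $d=D(p)>0$ with $p\cdot d=W_n$ such that:

* **(i)** $p\cdot v\ge\sum_k(w_k/d^\uparrow_k)\,v^\uparrow_k$ for every $v\ge0$;
* **(ii)** $p(J)\ge w_k/d_j$ whenever $|J|=n-k+1$ and $j\in J$.

*Proof.* Relabel the agents so that $p_1\ge\dots\ge p_n$. Split $\{1,\dots,n\}$ into consecutive blocks as follows. Among the nonempty prefixes of the remaining indices, choose one, $B$, that minimizes $w(B)/p(B)$. Set $d_i=w(B)/p(B)$ for $i\in B$, remove $B$, and repeat. Clearly $p\cdot d=W_n$.

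If block $B'$ follows block $B$, the ratio of $B\cup B'$ is at least that of $B$. Hence so is the ratio of $B'$. Thus $d_1\le\dots\le d_n$.

Let $q_i=w_i/d_i$. Every prefix $A$ of a block has $q(A)\ge p(A)$, with equality for the whole block. So every suffix $A$ of a block has $p(A)\ge q(A)$. In particular,
$$\sum_{i\ge k}p_i\ge\sum_{i\ge k}q_i\ \text{ for all }k,\qquad p_e\ge q_e\ \text{ if $e$ is the last index of a block.} \tag{2}$$

For (i), set $v^\uparrow_0=0$. The rearrangement inequality and (2) give
$$p\cdot v\ge\sum_kp_kv^\uparrow_k=\sum_k(v^\uparrow_k-v^\uparrow_{k-1})\sum_{i\ge k}p_i\ge\sum_kq_kv^\uparrow_k .$$

For (ii), first suppose $d_j\ge d_k$. Then $p(J)\ge\sum_{i\ge k}p_i\ge q_k\ge w_k/d_j$. If instead $d_j<d_k$, the block of $j$ ends at an index $e<k$. Then $p(J)\ge p_j\ge p_e\ge w_e/d_j\ge w_k/d_j$. ∎

Property (i) concerns ranks, while (ii) concerns an individual agent. We need both, because the demands being averaged may order the agents differently.

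**Lemma 4.** Suppose $n\ge2$, $W_n\le1$ and $\gamma W_n<\alpha$. Let $x$ be the lottery from Lemma 2, applied with $W=W_n$ and the demand of Lemma 3. For every $y\in\gamma P$:

* **(a)** if $y^\uparrow_i\ge x^\uparrow_i$ for all $i<k$, then $x^\uparrow_k\ge\dfrac{w_k}{1-W_{k-1}}\,y^\uparrow_k$;
* **(b)** $x^\uparrow_1\ge w_1\Big(1+\dfrac{\gamma w_2}{2nU}\Big)y^\uparrow_1$.

*Proof.* Put $d^t=D(p^t)$, $\bar p=\sum_t\lambda_tp^t$ and $z_k=\sum_t\lambda_t(d^t)^\uparrow_k$. Then $\bar p\cdot y\le1$ on $\gamma P$, and $0<z_1\le\dots\le z_n$. We first establish three inequalities.

The sum of the $k$ smallest coordinates is a monotone concave function. Since $x\ge\sum_t\lambda_td^t$,
$$\sum_{i\le k}x^\uparrow_i\ge\sum_{i\le k}z_i\qquad\text{for all }k. \tag{3}$$

Averaging Lemma 3(i) and using the convexity of the reciprocal gives
$$\bar p\cdot v\ge\sum_i\frac{w_i}{z_i}\,v^\uparrow_i\qquad\text{for all }v\ge0. \tag{4}$$

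Any set $J$ of $n-k+1$ agents contains an agent $j$ with $x_j\le x^\uparrow_k$. Apply Lemma 3(ii) to this same $j$ for every $t$:
$$\bar p(J)\ge\sum_t\lambda_t\frac{w_k}{d^t_j}\ge\frac{w_k}{\sum_t\lambda_td^t_j}\ge\frac{w_k}{x_j}\ge\frac{w_k}{x^\uparrow_k}. \tag{5}$$

(a) Let $h=x^\uparrow_k>0$. Since $w_k\le1-W_{k-1}$, we may assume $y^\uparrow_k>h$. Let $v_i=\min(y_i,h)$, and let $J$ index the $n-k+1$ largest coordinates of $y$. Then
$$y\ge v+(y^\uparrow_k-h)\mathbf 1_J,\qquad v^\uparrow_i\ge x^\uparrow_i\ \text{ for }i\le k .$$
The coefficients $w_i/z_i$ are positive and nonincreasing. So (4), followed by summation by parts with (3), gives
$$\bar p\cdot v\ge\sum_{i\le k}\frac{w_i}{z_i}x^\uparrow_i\ge\sum_{i\le k}\frac{w_i}{z_i}z_i=W_k .$$
Combining this with (5),
$$1\ge\bar p\cdot y\ge W_k+(y^\uparrow_k-h)\frac{w_k}{h}=W_{k-1}+\frac{w_ky^\uparrow_k}{h}.$$
This is (a).

(b) By (4), $1\ge(w_1/z_1+w_2/z_2)\,y^\uparrow_1$ for every $y\in\gamma P$. Taking $y=\gamma x^0$ shows that $z_1\ge\gamma w_1/n$. By (3), $z_1\le x^\uparrow_1$ and $z_2\le2U$. So for every $y\in\gamma P$,
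$$x^\uparrow_1\ge z_1\ge\Big(w_1+w_2\frac{z_1}{z_2}\Big)y^\uparrow_1\ge w_1\Big(1+\frac{\gamma w_2}{2nU}\Big)y^\uparrow_1.\qquad∎$$

The small surplus in (b) is what lets us reach the boundary $\kappa=\alpha$ exactly.

**Proof of Theorem 1(a).** If $n=1$, one oracle call suffices, because $\gamma\beta_1\le\alpha$. If $\beta_1=1$, then $\gamma=\kappa\le\alpha$. Theorem 2, proved independently below, then gives $x\succeq\alpha y\succeq\gamma y$ for all $y\in P$, which implies (1).

Now let $n\ge2$ and $\beta_1<1$. Define
$$\sigma=\frac{\gamma\beta_2(1-\beta_1)}{2nU},\qquad\beta'_1=\frac{\beta_1}{1+\sigma},\qquad\beta'_k=\beta_k\ \ (k\ge2),\qquad w_k=\beta'_k\prod_{i<k}(1-\beta'_i).$$
Then $1-W_k=\prod_{i\le k}(1-\beta'_i)$. Hence $W_n<1$ and $w_k/(1-W_{k-1})=\beta'_k$.

The weights are nonincreasing. For $w_2\ge\dots\ge w_n$, this follows from the monotonicity of β. The inequality $w_1\ge w_2$ is equivalent to $\beta'_1(1+\beta_2)\ge\beta_2$, which holds because $\sigma\le\beta_2\le\beta_1$.

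Since $\beta'_1<\beta_1$ and every $\beta_k<1$, we have $\gamma W_n<\kappa\le\alpha$. So Lemma 4 applies. Part (a) gives (1) for $k\ge2$. Since $w_2\ge\beta_2(1-\beta_1)$, part (b) gives $x^\uparrow_1\ge\beta'_1(1+\sigma)y^\uparrow_1=\beta_1y^\uparrow_1$.

Finally, $1-r=1-\gamma W_n/\alpha$ is a positive rational of polynomial length, and it is at least $\alpha-\kappa$. Lemma 2 gives the time and query bounds. ∎

## 4. Proof of Theorem 2

We encode the leximin order by a steep ordered weighted average, an idea due to Yager [8]. Write $\alpha=a/b$ with positive integers $a,b$. Put $H=U\max(1,\alpha)$ and $\Delta=(2nU)^n$.

**Corners.** For a nonempty $T\subseteq S$, split $\operatorname{conv}u(T)$ into cells, one for each ordering $v_{\pi(1)}\le\dots\le v_{\pi(n)}$. Call the vertices of the cells *corners*. A leximin optimum of $\operatorname{conv}u(T)$ is a lexicographic maximum of its cell, so it is a corner.

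A cell is the linear image of a polytope of probability vectors satisfying $n-1$ ordering inequalities. With slack variables, that polytope is defined by nonnegativity and $n$ equations with integer coefficients of absolute value at most $2U$. By Cramer's rule, the coordinates of a corner have a common denominator at most Δ.

**The objective.** Let $G$ be the set of rational vectors in $[-H,H]^n$ whose coordinates have denominators at most $b\Delta$. It contains $v$ and $\alpha v$ for every corner $v$. Put $\xi=(b\Delta)^{-2}$ and $\tau=\xi/(4nH)$. Let $\omega_k$ be proportional to $\tau^k$ with $\sum_k\omega_k=1$, and let $\Omega_k=\sum_{i\le k}\omega_i$. Define
$$f(v)=\sum_k\omega_kv^\uparrow_k .$$
This function is concave, monotone and linear on each cell. It satisfies $f(v+\eta\mathbf 1)=f(v)+\eta$.

Suppose $v,v'\in G$ and $v\succ v'$, with the sorted vectors first differing at rank $k$. They differ there by at least ξ, so
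$$f(v)-f(v')\ge\omega_k(\xi-2nH\tau)\ge\omega_n\xi/2=:\Gamma. \tag{6}$$
The maximum of $f$ on $\operatorname{conv}u(T)$ is attained at a corner. By (6), a leximin optimum attains it.

**The demand.** Let $y^*$ be a leximin optimum of $P$. Given $c>0$, normalize it to have sum 1, obtain $s$ from the oracle, and put $m=c\cdot u(s)$. By sorting $c$, find a set $J$ maximizing $e=c(J)-\Omega_{|J|}$. The empty set is allowed, so $e\ge0$.

Let $C_k$ be the sum of the $k$ largest coordinates of $c$. Then $C_k\le\Omega_k+e$. For $v\in[-H,H]^n$, rearrangement and summation by parts give
$$c\cdot v\ge v^\uparrow_n-\sum_{k<n}C_k(v^\uparrow_{k+1}-v^\uparrow_k)\ge f(v)-2He .$$
Hence $m\ge c\cdot\alpha y^*\ge f(\alpha y^*)-2He$. Define
$$d=\big(m+2Hc(J)\big)\mathbf 1-2H\,\mathbf 1_J .$$
Then $c\cdot d=m$ and $f(d)=m+2He\ge f(\alpha y^*)$. The vector $g=u(s)-d$ satisfies $c\cdot g=0$ and $\|g\|_1\le4nH$.

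**The algorithm.** Apply Lemma 1 with $\theta=\Gamma/(8nH)$, and let $T$ be the set of returned states. The averages satisfy $\bar u\ge\bar d-(\Gamma/2)\mathbf 1$. By the properties of $f$, we get $f(\bar u)\ge f(\alpha y^*)-\Gamma/2$.

Output an exact leximin optimum $x$ of $\operatorname{conv}u(T)$. As in [9], it is found by $n$ linear programs. The $k$-th maximizes
$$\sum_{i\le k}v^\uparrow_i=\max_{\eta\in\mathbb R}\Big(k\eta-\sum_i\max(0,\eta-v_i)\Big)$$
while preserving the earlier optimal values. Those values are prefix sums of a sorted corner, so all the programs have polynomial size.

Now $f(x)\ge f(\bar u)>f(\alpha y^*)-\Gamma$. Both $x$ and $\alpha y^*$ lie in $G$, so (6) rules out $\alpha y^*\succ x$. Therefore $x\succeq\alpha y^*\succeq\alpha y$ for all $y\in P$. ∎

## 5. Proof of Theorem 1(b)

**Lemma 5.** Let $M\ge2$, let $p>0$ satisfy $p_{k+1}=p_k/M$, and let $\Sigma=\{y\ge0:p\cdot y\le1\}$. If $x\ge0$ satisfies (1) for all $y\in\Sigma$ and all $k$, then
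$$p\cdot x\ge1-\prod_{k=1}^n\big(1-(1-1/M)\beta_k\big).$$

*Proof.* Put $R_k=1-\sum_{i\le k}p_ix^\uparrow_i$. We claim that
$$p_kx^\uparrow_k\ge(1-1/M)\beta_kR_{k-1}.$$
This is trivial if $R_{k-1}\le0$. Otherwise let $h=R_{k-1}/\sum_{i\ge k}p_i$. If $h>x^\uparrow_k$, the vector $(x^\uparrow_1,\dots,x^\uparrow_{k-1},h,\dots,h)$ is sorted and lies in Σ, so (1) gives $x^\uparrow_k\ge\beta_kh$. If $h\le x^\uparrow_k$, the same inequality is immediate. The claim follows because $\sum_{i\ge k}p_i\le p_k/(1-1/M)$.

Thus $R_k\le(1-(1-1/M)\beta_k)R_{k-1}$ for every $k$, and $R_0=1$. The factors are positive, so $R_n$ is at most their product. By rearrangement, $p\cdot x\ge1-R_n$. ∎

Now suppose $\kappa>\alpha=a/b$. Choose an integer $M\ge2$ so large that the bound in Lemma 5 exceeds $\alpha/\gamma$. The instance has two kinds of states.

* There are $n$ *public* states, with utilities $aM^ke_k$ for $k=1,\dots,n$.
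* There are $2^\ell$ further states. Of these, $n$ uniformly random *hidden* ones have utilities $bM^ke_k$ for $k=1,\dots,n$. The rest have utility zero.

The oracle always returns a best public state. It is a valid α-oracle, and its answers do not depend on where the hidden states are.

Here $\gamma P=\Sigma$, with $p_k=1/(\gamma bM^k)$. A lottery that uses no hidden state has $p\cdot x\le\alpha/\gamma$. By Lemma 5, it is not $(\gamma,\beta)$-leximin.

Fix the algorithm's random choices, and consider the run in which every non-public state evaluates to zero. The real run is identical until a hidden state is evaluated. So success requires a hidden state among the first $Q$ states that this fixed run evaluates or outputs. That has probability at most $Qn2^{-\ell}$. ∎

## 6. Proof of Theorem 3

**(a)** The weighted utilitarian problem is knapsack [1], which has an FPTAS [10]. Take $\beta=\min\{1/2,\lceil C\log_2n\rceil/n\}$ and $\alpha=1-(1-\beta)^n$. Then $1/(1-\alpha)\le4^{\beta n}\le4n^{2C}$, so the FPTAS is a polynomial-time α-oracle. Apply Theorem 1(a) with $\gamma=1$.

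**(b) and (c).** We reduce from Exact Cover. The input is a family $\mathcal F$ of nonempty subsets of $\{0,\dots,N-1\}$. The question is whether some subfamily partitions this set.

There is a linear-size reduction to it from 3-SAT. The elements are the variables, clauses and literal occurrences. The sets are:

* a variable together with the occurrences falsified by one of its two values;
* a clause together with one of its occurrences;
* a single occurrence.

So Exact Cover is NP-hard. By the sparsification lemma [11], ETH implies that for some $\varepsilon_0>0$ it has no $O(2^{\varepsilon_0N})$-time algorithm, even when $|\mathcal F|=O(N)$.

Define
$$K=N2^N,\qquad a_A=\sum_{e\in A}(K+2^e)\quad(A\in\mathcal F),\qquad B=NK+2^N-1 .$$
Note that $\ln B=O(N)$.

*Claim: some multiset of the numbers $a_A$ sums to $B$ if and only if there is an exact cover.* An exact cover clearly gives the sum $B$. Conversely, take a multiset with sum $B$, and let $m$ be the total size of its sets. If $m>N$, the sum exceeds $B$. If $m<N$, the sum is less than $NK$. So $m=N$, and $N$ powers of two add up to $2^N-1$. This number has $N$ binary ones, so it is not a sum of fewer than $N$ powers of two. The powers are therefore distinct, since two equal ones could be merged. Hence each element is covered exactly once.

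Now build an instance with $n$ voters and budget $B$. For each voter $k$ and each $A\in\mathcal F$, create a project of cost $a_A$. It is worth $2^ka_A$ to voter $k$ and nothing to the others. With $p_k=2^{-k}/B$, every state satisfies $p\cdot u(s)=\operatorname{cost}(s)/B$.

If there is no exact cover, every state costs at most $B-1$. So every lottery has $p\cdot x\le1-1/B$.

If there is an exact cover, then $P$ contains $0$ and every $2^kBe_k$. So $P=\Sigma$ with $M=2$. By Lemma 5, a strong β-approximation satisfies
$$p\cdot x\ge1-(1-\beta/2)^n\ge1-e^{-\beta n/2}.$$
This exceeds $1-1/B$ whenever $\beta n>2\ln B$. In that case the returned lottery decides Exact Cover.

For (b), take $n=\lceil(3\ln B)^{1/\delta}\rceil$, which is polynomial in $N$.

For (c), fix $\varepsilon>0$ and take $n=\lceil2^{\varepsilon N}\rceil$. If $\beta=\omega(\log n/n)$, then $\beta n=\omega(N)$, which exceeds $2\ln B$ for large $N$. A polynomial-time algorithm would thus decide Exact Cover in time $2^{O(\varepsilon N)}\mathrm{poly}(N)$, where the constant in the exponent does not depend on ε. For small ε this contradicts ETH. ∎

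## 7. Proof of Theorem 4

We combine Lemma 2 with a multiplicative version of the exponential-loss argument of Abernethy, Schapire and Syed [12, Lemma 1]. Let $\Phi(v)=\sum_iv_i^{-h}$, with value $+\infty$ if a coordinate is zero. This function is convex and nonincreasing. Take $\gamma=1$, $\alpha=1-\varepsilon$ and $W=1-2\varepsilon$.

By the first-order conditions, the minimizer of Φ subject to $p\cdot d\le W$ is
$$d_i=W\,p_i^{-1/(h+1)}\Big/\sum_jp_j^{h/(h+1)} .$$
Let $D(p)$ be a rational vector between $(1-\varepsilon)d$ and $d$. Bisection computes one in time polynomial in $h$, $\log(1/\varepsilon)$ and the length of $p$.

Apply Lemma 2. For $y\in P$, the vector $Wy$ costs at most $W$ at each $p^t$. Hence $\Phi(D(p^t))\le(1-3\varepsilon)^{-h}\Phi(y)$. By convexity and monotonicity, the same bound holds for $\Phi(x)$. Bernoulli's inequality gives
$$(1-3h\varepsilon)\,\Phi(x)\le\Phi(y)\qquad\text{for all }y\in P.$$
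Since $3h\varepsilon\le1/2$, taking $y=x^0$ gives $\Phi(x)\le2n^{h+1}$. Therefore
$$\Phi(x)-\Phi(y)\le6h\varepsilon n^{h+1}<\tfrac12U^{-h}\qquad\text{for all }y\in P. \tag{7}$$

Suppose some $y\in P$ has $y^\uparrow_i\ge x^\uparrow_i$ for all $i<k$, and $(1-\delta)y^\uparrow_k>x^\uparrow_k$. Then
$$\sum_{i\ge k}(y^\uparrow_i)^{-h}\le n(1-\delta)^h(x^\uparrow_k)^{-h}\le\tfrac12(x^\uparrow_k)^{-h}.$$
So $\Phi(x)-\Phi(y)\ge\frac12(x^\uparrow_k)^{-h}\ge\frac12U^{-h}$, contradicting (7). ∎

I do not know whether the resulting scheme for giveaway lotteries can be made polynomial for each fixed δ.
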